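\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lb}{\bar{L}}

\begin{document}
\title{``Lossless Concatenation'' and the minimum overhead of geometrically local quantum error correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If qubits can interact only with their neighbors, but classical messages travel for free, how many qubits does error correction need? Baspin, Fawzi and Shayeghi showed that in the plane, under depolarizing noise of strength $p$, an ideal constant-depth recovery circuit with logical error $p^f$ needs $\Omega(\sqrt f)$ physical qubits per logical qubit. They asked whether this can be achieved. Known constructions use order $f$. We show that $\sqrt f$ is achievable, and determine the optimum in every dimension $D\ge2$. For all small $p$ and all depths $\Delta$ above a constant, protecting $k$ qubits with error $\delta$ takes $\Theta(k+F+kF^{1/D}/\Delta)$ qubits, where $F=\log(k/\delta)/\log(1/p)$. First, we introduce a way to concatenate quantum codes through arbitrarily many levels while keeping a constant relative distance. It gives $[[n,\Theta(\sqrt n),\Theta(n)]]$ codes whose entire syndrome is measured in constant depth on a planar grid of $O(n)$ qubits, and which are decoded in linear time. We then strengthen the known lower bound so that it matches for every $k$ and $\delta$.
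\end{abstract}

\section{Introduction}

On a quantum chip, the outcome of a measurement can be announced everywhere, while a qubit can be handed only to a neighbor. A quantum code has to spread its information widely, and a recovery circuit has to inspect that information without being able to move much of it. The usual remedy is to add qubits. This paper determines, up to a constant factor, how many must be added.

What is the price of locality? For an $[[n,k,d]]$ code whose checks are themselves local in the plane, Bravyi, Poulin and Terhal~\cite{BPT} proved that $kd^2=O(n)$, which the surface code attains. With classical communication, however, a shallow local circuit can measure checks that are far from local. Baspin, Fawzi and Shayeghi~\cite{BFS} therefore studied arbitrary local recovery circuits, of depth $\Delta$ on $m$ qubits, assisted by unlimited classical computation. They proved that in the plane, logical error $\delta=p^f$ at noise strength $p$ requires overhead $m/k=\Omega(\sqrt f/\Delta)$, and that measuring the syndrome of any stabilizer code requires $\Delta=\Omega(k\sqrt d/m)$. Their third open question asks whether overhead $\sqrt f$ is achievable at constant depth, or whether the bound can be tightened. Their fourth asks why, at constant depth and $m=O(n)$, they obtain only $k\sqrt d=O(n)$ and not $kd^2=O(n)$.

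How close do known constructions come? The surface code has overhead of order $f^2$. Delfosse, Beverland and Tremblay~\cite{DBT} measure the checks of a CSS low-density parity-check (LDPC) code in constant depth with $O(n^2)$ qubits. Applied to good LDPC codes~\cite{PK,LZ22}, this gives overhead $O(f)$. Recently, Chu~\cite{Chu} obtained depth $O(1+n/\sqrt m)$ on square grids of every size, which gives overhead $O(1+f/\Delta^2)$. The same work shows that this depth is optimal for a family of quantum Tanner codes, because their states have volume-law entanglement. To our knowledge these are the best upper bounds in this model, and they are the \emph{square} of the lower bound.

In Section~\ref{sec:codes}, we show that the lower bound is the right one. In every dimension $D\ge2$, we construct codes with linear distance and $\Theta(n^{1-1/D})$ logical qubits whose syndrome is measured in constant depth with $O(n)$ qubits. Allowing depth $\Delta\le n^{1/D}$ multiplies the number of logical qubits by $\Delta$. In the plane this gives overhead $O(1+\sqrt f/\Delta)$, which answers the third question. It also answers the fourth, since $k\sqrt d=\Theta(n)$ is attained.

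Why is a new kind of code needed? A shallow circuit carries only $O(r)$ qubits out of a square of side $r$. It is natural to concatenate, so that each square passes only a few logical qubits on to the next scale. The number of levels then grows with $n$. But no-cloning limits the relative distance of each level to about $1/2$, so the product of the relative distances tends to zero. In Section~\ref{sec:concat}, we avoid this loss by placing many unbalanced codes side by side at each level. Their relative distances against $X$ and $Z$ errors are about $(x,1-x)$, with $x$ evenly spaced in $[0,1]$. An undetected error of relative weight $\theta$ can corrupt only about a fraction $\theta$ of them with $X$ errors, and likewise with $Z$ errors. The error density thus passes through a level almost unchanged, while the number of qubits drops. We call this \emph{lossless concatenation}. A good LDPC code, used once at the top, removes the errors that remain.

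In Section~\ref{sec:lower}, we sharpen the lower bound of~\cite{BFS} by replacing $\log(1/\delta)$ with $\log(k/\delta)$. Section~\ref{sec:optimum} combines the two bounds. As in the questions of~\cite{BFS}, noise acts between runs of the recovery circuit and not inside it. Section~\ref{sec:scope} discusses this assumption.

The construction builds on quantum Reed--Solomon codes~\cite{AB,GGB} and asymmetric quantum codes~\cite{IM}. Classical codes with staggered levels of protection appear in generalized concatenation~\cite{BZ} and priority encoding~\cite{PET}, and our decoder passes erasure flags between levels in the manner of Forney~\cite{Forney}. Yamasaki and Koashi~\cite{YK} use growing levels to make the losses in \emph{rate} summable; here it is the losses in \emph{relative distance} that are summable. The layout is a form of fat-tree~\cite{Leiserson}, run by gate teleportation~\cite{GC}. The lower bound uses the limit on entanglement growth after a region is erased, from~\cite{BFS}. It also uses two techniques from lower bounds for classical decoders: a randomly shifted grid whose cells may lose all their inputs~\cite{Grover}, and the independence of such losses across cells~\cite{BK,Grover}.

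\section{System model and notation}

We follow the model of~\cite{BFS}. Logarithms are to base 2, and $[L]=\{1,\dots,L\}$. Constants in asymptotic notation depend only on the dimension $D$ and the range $\lambda$ defined below.

\subsection{Noise model}

\begin{definition}[Depolarizing noise]
Under noise of strength $p$, each qubit is independently \emph{replaced} with probability $p$: it is discarded, and a uniformly random computational basis state takes its place.
\end{definition}
Replacing a qubit is the same channel as applying a uniformly random Pauli operator to it.

\subsection{Circuit and recovery models}

A device has $m$ qubits at distinct points of $\mathbb Z^D$, and a noiseless finite-dimensional \emph{controller}.\footnote{In~\cite{BFS} the qubits are at points of $\mathbb R^D$ with mutual distances at least 1. Scaling and rounding reduces that setting to ours, at the cost of a constant factor in the range.} We fix an integer range $\lambda\ge1$.

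\begin{definition}[Local layer]
A local layer is a channel with a Kraus representation in which each operator is a tensor product of an operator on the controller and operators on disjoint sets of qubits, each set having $\ell_\infty$-diameter at most $\lambda$.
\end{definition}
An example is a layer of nearest-neighbor gates, measurements and resets, chosen as an arbitrary function of all earlier outcomes. Our construction uses only such layers. Our lower bound allows all local layers.

\begin{definition}[Recovery module]
A module consists of a code of dimension $2^k$, $k\ge1$, on a subset of the qubits (the \emph{data qubits}), and a sequence of one or more rounds. In each round, noise acts on all $m$ qubits, and then at most $\Delta$ local layers are applied. The other qubits and the controller start in $\ket0$. The module has error at most $\delta$ if, for every pure state $\ket\psi$ of the code and a reference system, the final state $\sigma$ of the data qubits and the reference satisfies $\bra\psi\sigma\ket\psi\ge1-\delta$.
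\end{definition}

\begin{definition}[Minimum size]
We write $m^*(k,\delta,\Delta,p)$ for the least $m$ for which such a module exists, and put
\begin{equation}\label{eq:F}
F=\frac{\log(k/\delta)}{\log(1/p)},\qquad\text{so that}\qquad p^F=\delta/k .
\end{equation}
\end{definition}

In the construction, we let each \emph{site} of a cube $[\Lb]^D$ hold $O(1)$ qubits, with gates allowed within a site or between adjacent sites. Expanding each site into a cube of constant size turns this into a nearest-neighbor circuit with one qubit per point. The depth and the number of qubits change by constant factors. A \emph{row} is a line of sites parallel to the first axis, and a \emph{column} is one parallel to the second.

\begin{definition}[Drawing, congestion]
Consider a circuit of CNOT gates and one-qubit identity gates. Its gates cut the history of each qubit into \emph{wires}. A drawing assigns a site to each gate, an input site and an output site to each qubit, and to each wire a lattice path joining the sites of its two ends. The congestion is the largest number of these paths that contain one site.
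\end{definition}

\section{Upper and lower bounds on the number of qubits needed for local recovery}

\subsection{Lossless concatenation}\label{sec:concat}

Fix a power of two $\ell_0\ge8$, to be chosen later. Put
\[
\ell_i=2^i\ell_0,\qquad s_0=1,\qquad s_i=\ell_1\ell_2\cdots\ell_i .
\]
We describe the hierarchy by its \emph{unencoding} circuit, which runs from the data qubits upward.

\begin{definition}[Blocks and pieces]\label{def:block}
A level-$i$ block occupies an $s_i\times s_i$ square of sites, parallel to the first two axes. It has $\ell_i$ \emph{output symbols}, each a group of $4\ell_i^2$ qubits. A level-0 block is one site, and its output symbols are data qubits.

For $i\ge1$, write $\ell=\ell_i$, $N=\ell^3/2$ and $M=N/\ell$. A level-$i$ block is an $\ell\times\ell$ array of level-$(i-1)$ blocks, its \emph{children}. They have $N$ output symbols in total, of $\ell^2$ qubits each. These are the \emph{input symbols} of the block. Split each into $\ell$ registers of $\ell$ qubits, numbered $0,\dots,\ell-1$, and identify $\{0,1\}^\ell$ linearly with the field $\mathbb F_{2^\ell}$. \emph{Piece} $j$ consists of register $j$ of every input symbol.

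Fix distinct field elements $\omega_1,\dots,\omega_N$. To each piece, the block applies the interpolation map
\begin{equation}\label{eq:interp}
\ket{y_1,\dots,y_N}\mapsto\ket{c_0,\dots,c_{N-1}},\qquad\text{where}\quad y_a=\sum_{b=0}^{N-1}c_b\,\omega_a^b .
\end{equation}
In piece $j$, the first $jM$ coefficient registers are \emph{plus-checks}. The next $4\ell$ form the $j$-th output symbol. The rest are \emph{zero-checks}.
\end{definition}

Since $\ell\ge16$, we have $N\le2^\ell$ and $4\ell\le M$, so the definition makes sense. The map~\eqref{eq:interp} is an invertible binary linear map on $\ell^4/2$ bits. By Gaussian elimination, it takes at most $\ell^8/4$ CNOT gates. We also put an identity gate on each input qubit of the block. The block then has at most $\ell_i^9$ gates of its own.

In a code state, plus-checks will be in $\ket+$ and zero-checks in $\ket0$. Now conjugate a Pauli error on the data qubits through the circuit. Its $X$ part and $Z$ part evolve linearly and separately. The $X$ \emph{syndrome} of a piece is the $X$ part on its zero-checks. The $Z$ syndrome is the $Z$ part on its plus-checks. Measuring the checks reveals both.

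\begin{lemma}\label{lem:strength}
Define the \emph{strength} of piece $j$ to be $\tau=\ell-1-j$ for $X$ errors, and $\tau=j$ for $Z$ errors. For either type, the errors on the inputs of the piece that have zero syndrome form a generalized Reed--Solomon code, in which every nonzero word has more than $\tau M$ nonzero positions.
\end{lemma}
\begin{IEEEproof}
An $X$ error adds a vector $e\in\mathbb F_{2^\ell}^N$ to $y$. It has zero syndrome exactly when its interpolating polynomial has degree less than $jM+4\ell\le(j+1)M$. A nonzero such polynomial is nonzero at more than $N-(j+1)M$ of the points.

A $Z$ error is a phase $(-1)^{\mathrm{Tr}\sum_a z_ay_a}$ for a unique $z\in\mathbb F_{2^\ell}^N$, where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. By~\eqref{eq:interp}, its component on register $c_b$ is $\sum_az_a\omega_a^b$. It has zero syndrome exactly when these sums vanish for all $b<jM$. Any $jM$ columns of this Vandermonde system are independent.
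\end{IEEEproof}

For either type of error, the $\ell$ pieces have strengths $0,1,\dots,\ell-1$. One decoder therefore serves for both types. Fix one of them.

\begin{definition}[Report, score]
A report on a symbol consists of an estimate of the error on that symbol, and possibly a \emph{flag}. Its score is $1$ if it is flagged, $0$ if it is unflagged and correct, and $2$ if it is unflagged and wrong.
\end{definition}

The next lemma is the central step. It says that one level of decoding raises the mean score by at most $2/\ell$.

\begin{lemma}[No loss in one level]\label{lem:lossless}
There is a $\mathrm{poly}(\ell)$-time algorithm that takes the syndromes of a block's pieces and reports on its $N$ input symbols, and produces reports on its $\ell$ output symbols, with the following property. If the input reports have total score $S$, which the algorithm does not know, then the output reports have total score $S'$ satisfying
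\begin{equation}\label{eq:lossless}
\frac{S'}{\ell}\le\frac SN+\frac2\ell .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Phi$ be the set of flagged inputs. For $r\in\mathbb F_{2^\ell}^N$, put
\[
\mathrm{sc}(r)=|\Phi|+2\,|\{a\notin\Phi:r_a\ne0\}| .
\]
Two vectors $r,r'$ differ in at most $(\mathrm{sc}(r)+\mathrm{sc}(r'))/2$ positions. By Lemma~\ref{lem:strength}, for the piece of strength $\tau$,
\begin{equation}\label{eq:two}
r\ne r'\text{ with equal syndromes}\quad\Longrightarrow\quad\mathrm{sc}(r)+\mathrm{sc}(r')>2\tau M .
\end{equation}

Let $r_\tau$ be the true error on the inputs of this piece, minus the estimate given by the reports. Then $\mathrm{sc}(r_\tau)\le S$, and the algorithm can compute the syndrome of $r_\tau$. It searches for a vector $r'_\tau$ with that syndrome and $\mathrm{sc}(r'_\tau)\le\tau M$. There is at most one, by~\eqref{eq:two}, and errors-and-erasures decoding finds it in polynomial time if it exists~\cite{Roth}.

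If the search succeeds, set $\mu_\tau=\mathrm{sc}(r'_\tau)$. Otherwise set $\mu_\tau=\tau M$ and $r'_\tau=0$. Add $r'_\tau$ to the input estimate and conjugate through~\eqref{eq:interp}, to obtain the estimate for this piece's output symbol. Finally, put $\mu=\max_\tau\mu_\tau$, and flag the outputs whose strength satisfies $\tau M<\mu$. We make two observations.

\textit{First, $\mu\le S$.} If $S\le\tau M$, the search finds $r_\tau$, so $\mu_\tau\le S$. If $S>\tau M$, then $\mu_\tau\le\tau M<S$.

\textit{Second, a wrong output estimate has $2\tau M<\mu+S$.} If the search failed, then $S>\tau M=\mu_\tau$. If it found a vector other than $r_\tau$, then~\eqref{eq:two} gives $S+\mu_\tau>2\tau M$. If it found $r_\tau$, the estimate is correct.

Let $B$ be the set of strengths with $2\tau M<\mu+S$. By the two observations, $B$ contains all flagged outputs and all wrong outputs. We have $|B|\le(\mu+S)/(2M)+1$. Since $\mu\le(\ell-1)M$, exactly $\lceil\mu/M\rceil$ outputs are flagged. Hence
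\[
S'\le2|B|-\lceil\mu/M\rceil\le\frac{\mu+S}M+2-\frac\mu M=\frac SM+2 .
\]
Dividing by $\ell$ gives~\eqref{eq:lossless}.
\end{IEEEproof}

\subsection{Running the hierarchy in constant depth}

The first lemma is standard gate teleportation~\cite{GC}. It lets us ignore the depth of a circuit and attend only to its congestion.

\begin{lemma}\label{lem:teleport}
Suppose a circuit has a drawing in $[\Lb]^D$ with congestion $O(1)$. Then it can be applied, taking each qubit from its input site to its output site, by an adaptive Clifford circuit of depth $O(1)$ with $O(1)$ qubits per site. The classical computation takes time $O(\Lb^D)$. The same holds for the inverse circuit.
\end{lemma}
\begin{IEEEproof}
Reset the work qubits. For each wire, prepare a chain of Bell pairs, one on each edge of its path (or a single pair, if the path is one site). Apply every gate, simultaneously, to the last qubits of the chains of its incoming wires. Then make Bell measurements, all within sites. These join consecutive pairs in each chain, and join the start of each chain to the qubit that feeds it, which is an input qubit or a qubit leaving a gate. All of this takes depth $O(1)$.

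Operations on disjoint qubits commute, so we may reorder these operations to follow the original circuit. In that order they are ordinary teleportations. The result is the original circuit with a known Pauli operator inserted on each wire. The controller propagates these operators to the outputs, and cancels them in one more layer. Reversing the drawing gives the inverse.
\end{IEEEproof}

Let $h\ge1$ and let $s_h$ divide $\Lb$. Tile $[\Lb]^D$ with level-$h$ blocks, using $\Lb^{D-2}$ parallel planes. Let $U$ be the circuit formed by all blocks of levels $1,\dots,h$.

\begin{lemma}\label{lem:draw}
Mark $v$ qubits in every level-$h$ output symbol. Then $U$ has a drawing in which each data qubit has its own site as input site, and each row contains the output sites of at most $\lceil v\ell_h\Lb/s_h^2\rceil$ marked qubits. The congestion is bounded by a constant depending only on $\ell_0$.
\end{lemma}
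\begin{IEEEproof}
Since $s_i$ grows faster than any exponential, $\Gamma=\sum_{i\ge1}\ell_i^9/s_{i-1}$ is finite.

\textit{Choosing coordinates.} Consider all triples $(i,g,I)$, where $i\in[h]$, $g\in[\ell_i^9]$, and $I$ is one of the consecutive intervals of length $s_{i-1}$ that partition $[\Lb]$. Process them in increasing order of $i$. For each, choose a coordinate in $I$ that has been chosen least often so far. The intervals are nested, so the number of earlier choices in $I$ is at most $\sum_{i'\le i}\ell_{i'}^9s_{i-1}/s_{i'-1}\le\Gamma|I|$. Thus no coordinate is chosen more than $\Gamma+1$ times.

\textit{Nets.} The \emph{net} of the $g$-th gate of a level-$i$ block is the set of sites of that block whose first or second coordinate was chosen for some triple $(i,g,I)$. A net is a union of full rows and columns of its block, so it is connected. It includes a full row and a full column of every child. It therefore meets the net of every gate of the same block or of a child. At level 1, a net is the entire block. A site belongs to one block per level, so it lies in at most $2(\Gamma+1)$ nets.

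\textit{Wires.} Place each gate anywhere in its net. Because of the identity gates, a wire between two gates stays in one block or goes from a child to its parent. Route it in the union of the two nets. Route the first wire of each qubit in the net of its first gate, which has level 1. Let an unmarked qubit end at the site of its last gate.

For the marked qubits, consider a strip of $\Lb/s_h$ level-$h$ blocks that share the same $s_h$ rows. Assign its $v\ell_h\Lb/s_h$ marked qubits to these rows as evenly as possible. The net of a marked qubit's last gate contains a full column of its block, so it meets the assigned row. Route the last wire there, within the net.

Each net serves at most four wires, so the congestion is at most $8(\Gamma+1)$.
\end{IEEEproof}

The top-level code needs gates between arbitrary qubits. We apply them in batches, as is done for the plane in~\cite{Chu}, using the standard factorization of permutations on product networks~\cite{ABr}.

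\begin{lemma}\label{lem:rows}
Let $t\ge1$. Consider a set of qubits in $[\Lb]^D$, with $O(1)$ at each site and $O(t)$ in each row. Any layer of disjoint CNOT gates on them can be applied in depth $O(t)$, with $O(1)$ qubits per site and classical time $O(t\Lb^D)$.
\end{lemma}
\begin{IEEEproof}
Form a bipartite multigraph with one edge per gate, joining the row of the control to the row of the target. Its degree is $O(t)$. By K\H{o}nig's edge-coloring theorem, it splits into $O(t)$ matchings. Extend one such matching to a permutation of the set $[\Lb]^{D-1}$ of rows.

By the same theorem, a permutation of a product $A\times B$ factors into three permutations that change only the $A$, only the $B$, and only the $A$ coordinate. By induction, our permutation factors into $2D-3$ permutations, each changing a single coordinate. Suppose a factor changes coordinate $a\in\{2,\dots,D\}$. In each plane parallel to axes $1$ and $a$, join the row with $x_a=y$ to its image by the line $x_1=y$.

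Following the factors in turn gives each gate a connected union of $2D-2$ rows and $2D-3$ joining lines, which contains its control and its target. At each stage, different gates use disjoint rows and disjoint joining lines. So each site is used by at most $4D-5$ gates. Draw each gate at its target, with the control traveling there and back. Apply Lemma~\ref{lem:teleport} to each matching in turn.
\end{IEEEproof}

\subsection{Upper bounds: linear distance with shallow recovery}\label{sec:codes}

At the top we use the following published result.

\begin{lemma}[Leverrier and Z\'emor~\cite{LZ22,LZ23}]\label{lem:tanner}
There is $\alpha\in(0,1)$ such that for every integer $n_0\ge1/\alpha$, there is a CSS code of some length $n_*\in[\alpha n_0,n_0]$ with at least $\alpha n_*$ logical qubits and the following properties. Every check has weight at most $1/\alpha$, and every qubit is in at most $1/\alpha$ checks. A linear-time decoder corrects every $X$ error and every $Z$ error of weight at most $\alpha n_*$ from its syndrome.
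\end{lemma}
These are quantum Tanner codes; see~\cite[Theorems~1 and~2]{LZ23}. We take them over Morgenstern's Ramanujan Cayley graphs of a fixed degree~\cite{Morgenstern}, for which consecutive lengths have bounded ratio. This gives the stated range for $n_*$.

\begin{theorem}\label{thm:codes}
For each $D\ge2$ there is a constant $C\ge1$ such that the following holds for all integers $1\le t\le L$. There is a CSS code with at least $tL^{D-1}/C$ logical qubits, and an adaptive nearest-neighbor Clifford circuit in $\mathbb Z^D$, such that:
\begin{enumerate}
\item the circuit has depth at most $Ct$ and uses at most $CL^D$ qubits, including the data qubits;
\item it measures a generating set of the stabilizer group, and corrects every error on at most $L^D$ data qubits;
\item its classical computation takes time $O(tL^D)$.
\end{enumerate}
\end{theorem}

\textit{Remark:} The distance exceeds $2L^D$, so it is linear in the total number $m$ of qubits. The depth is $O(kd^{1/D}/m)$. The planar bound $\Delta=\Omega(k\sqrt d/m)$ of~\cite{BFS} is thus tight at every depth from constant to $\sqrt d$. So is their identical bound for preparing a code state: start from $\ket{0\cdots0}$, measure the syndrome, and apply any Pauli operator with that syndrome.

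\begin{IEEEproof}
Take $\alpha$ from Lemma~\ref{lem:tanner}, and fix a power of two $\ell_0\ge\max\{8,4/\alpha^2\}$. We may assume $L\ge2/\alpha$, since smaller values are covered by increasing $L$ and then $C$.

\textit{Parameters.} Let $\beta=t/L\in[1/L,1]$. The number of level-$i$ output symbols per site is $\gamma_i=\ell_i/s_i^2$. We have $\gamma_0>1$ and $\gamma_{i-1}=\gamma_i\ell_i^2/2$. Let $h\ge1$ be least with $\gamma_h\le\beta$, and put $v=\lfloor\beta/\gamma_h\rfloor$. Then
\begin{equation}\label{eq:v}
1\le v\le\ell_h^2/2,\qquad\beta/2\le v\gamma_h\le\beta .
\end{equation}
Also $1/L<\gamma_{h-1}=\ell_h^3/(2s_h^2)$. As $\ell_i^3/s_i$ is bounded, this gives $s_h=O(L)$. Thus $\Lb=s_h\lceil L/s_h\rceil$ satisfies $L\le\Lb=O(L)$.

\textit{The code.} Tile $[\Lb]^D$ with level-$h$ blocks. There are $4\ell_0^3\Lb^D$ data qubits and $Y=\gamma_h\Lb^D$ level-$h$ output symbols. Mark $v$ qubits in each of these symbols. By~\eqref{eq:v}, $vY\ge tL^{D-1}/2\ge1/\alpha$. Take the code of Lemma~\ref{lem:tanner} with $n_0=vY$, and place it on $n_*$ of the marked qubits. Declare all other level-$h$ output qubits to be zero-checks.

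Our code consists of the states that $U$ maps to $\ket+$ on all plus-checks, $\ket0$ on all zero-checks, and a code state on these $n_*$ qubits. It is a CSS code, because $U$ is a CNOT circuit. It has at least $\alpha^2vY\ge\alpha^2tL^{D-1}/2$ logical qubits.

\textit{Measuring the syndrome.} Apply $U$ in constant depth, by Lemmas~\ref{lem:teleport} and~\ref{lem:draw}. Measure the plus-checks in the $X$ basis and the zero-checks in the $Z$ basis. By~\eqref{eq:v}, each row now holds at most $\lceil\beta\Lb\rceil=O(t)$ marked qubits, and each site holds $O(1)$.

Give each check of the top code an ancilla at the site of one of its qubits. This multiplies both counts by a constant. Measuring all its $X$ checks and then all its $Z$ checks takes $O(1)$ layers of CNOT gates, and hence depth $O(t)$ by Lemma~\ref{lem:rows}. Finally, apply $U^{-1}$. The net effect is the projective measurement of generators of our code.

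\textit{Decoding.} Consider a Pauli error of weight at most $L^D$, and treat its $X$ and $Z$ parts separately. At level 0, report zero error and no flag on every symbol. There are $\ell_0\Lb^D$ such symbols, so their mean score is at most $2/\ell_0$. Apply Lemma~\ref{lem:lossless} to every block, one level after another. Averaging~\eqref{eq:lossless} over the blocks of each level, the mean score at level $h$ is at most
\[
\frac2{\ell_0}+\sum_{i\ge1}\frac2{\ell_i}=\frac4{\ell_0}\le\alpha^2 .
\]
A wrong estimate scores at least 1. So the estimates are wrong on at most $\alpha^2Y$ symbols, and hence on at most $\alpha^2vY\le\alpha n_*$ qubits of the top code. Subtract the syndrome of the estimates from the measured syndrome of the top code. Its decoder then finds the remaining error, up to a stabilizer.

The $X$ errors on zero-checks and the $Z$ errors on plus-checks have been measured directly. The $Z$ errors on zero-checks and the $X$ errors on plus-checks are stabilizers. We therefore know the whole conjugated error up to a stabilizer. Conjugate it back through $U$, and cancel it with one layer of Pauli gates. By linearity, any error on at most $L^D$ data qubits is corrected.

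Decoding takes time $O(n_*)+\sum_i(\Lb^D/s_i^2)\,\mathrm{poly}(\ell_i)=O(L^D)$. Tracking the teleportation outcomes takes time $O(tL^D)$.
\end{IEEEproof}

\subsection{Lower bounds: arbitrary codes and modules}\label{sec:lower}

For a fixed $\delta$, the bound of~\cite{BFS} does not force the overhead to grow with $k$. Yet a large device has many regions, and the loss of any one of them can be fatal. The next theorem accounts for this.

\begin{theorem}\label{thm:lower}
Let $D\ge1$, $0<p\le1$ and $\delta<1$. Every module with $k$ logical qubits, $m$ qubits, depth $\Delta\ge1$ and error at most $\delta$ satisfies, for every integer $s\ge1$,
\begin{equation}\label{eq:lower}
k\le\frac{5D\lambda\Delta\,m}{s}+\frac{3s^D}{p^{s^D}}\,\log\frac1{1-\delta} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:lower}.
\end{IEEEproof}

\textit{Remark:} This is a strong converse. If $p$, $\Delta$ and $m/k$ are fixed, choose a constant $s$ that makes the first term at most $k/2$. The fidelity $1-\delta$ is then exponentially small in $k$.

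\subsection{What is the minimum overhead?}\label{sec:optimum}

\begin{theorem}\label{thm:main}
For each $D\ge2$ there are $p_0>0$ and $\Delta_0$ such that, for all $0<p\le p_0$, $\Delta\ge\Delta_0$, $k\ge1$ and $0<\delta\le1/2$,
\begin{equation}\label{eq:main}
m^*(k,\delta,\Delta,p)=\Theta\!\left(k+F+\frac{kF^{1/D}}{\Delta}\right),
\end{equation}
with $F$ as in~\eqref{eq:F}. The lower bound holds for all $D\ge1$, $\Delta\ge1$ and $p\le1/2$.
\end{theorem}

\textit{Remark:} Take $D=2$, $\Delta=\Delta_0$ and $\delta=p^f$ with $f\ge1$. For $\sqrt f\le k\le1/\delta$ we have $f\le F\le2f$, so the minimum overhead is $m^*/k=\Theta(\sqrt f)$. This is the answer to the question of~\cite{BFS}. For constant $\delta$ and $p$, the minimum is $\Theta(\sqrt{\log k})$ as $k\to\infty$.

\begin{IEEEproof}
\textit{Upper bound.} With $C$ from Theorem~\ref{thm:codes}, put
\[
p_0=2^{-2C},\qquad\Delta_0=C,\qquad L=\lceil(2F)^{1/D}\rceil,\qquad t=\min\{L,\lfloor\Delta/C\rfloor\}.
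\]
Use the fewest copies of that code that hold $k$ logical qubits, fixing any surplus logical qubits to $\ket0$. There are at most $\min\{k,\,1+Ck/(tL^{D-1})\}$ copies. Run one round, with all recovery circuits in parallel.

Work qubits are reset before use, so noise on them has no effect. A copy can fail only if more than $L^D$ of its data qubits are replaced. This has probability at most
\[
2^{CL^D}p^{L^D}\le p^{L^D/2}\le p^F=\delta/k .
\]
With probability at least $1-\delta$, the input state is therefore restored exactly. The number of qubits is at most $CL^D+C^2kL/t$. Since $L^D=O(1+F)$ and $L/t=O(1+F^{1/D}/\Delta)$, this is the claimed bound.

\textit{Lower bound.} We bound $m$ by each of the three terms. Counting dimensions gives $m\ge k$.

Next, take an input that is maximally entangled with the reference. With probability $p^m$, all qubits are replaced in the last round. The qubits are then unentangled with the reference and the controller, and local layers preserve this. In that event the fidelity is at most $2^{-k}\le1/2$. So $\delta\ge p^m/2$, that is, $m\log(1/p)\ge\log(1/\delta)-1$. Adding $m\log(1/p)\ge k\ge1+\log k$ gives $m\ge F/2$.

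For the third term we may assume $F\ge14$, since otherwise $m\ge k$ suffices. Take $s=\lfloor(F/2)^{1/D}\rfloor$ in Theorem~\ref{thm:lower}. Using $\log\frac1{1-\delta}\le2\delta=2kp^F$ and $s^D\le F/2$, the last term of~\eqref{eq:lower} is at most $3F2^{-F/2}k\le k/2$. Hence $m\ge ks/(10D\lambda\Delta)=\Omega(kF^{1/D}/\Delta)$.
\end{IEEEproof}

\section{Reach of the results, and their limitations}\label{sec:scope}

\subsection{Other settings in which the construction applies}

\textbf{Stronger noise}: Suppose $p\le1/2$ is any strength at which stabilizer codes can protect one qubit with arbitrarily small error. Encode each data qubit in a fixed such code with error at most $p_0$. This inner code is decoded within its site in constant depth, and leaves independent Pauli errors of probability at most $p_0$. So~\eqref{eq:main} still holds, with the constants and $\Delta_0$ now depending on $p$.

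\textbf{Repeated rounds}: A successful round returns the data exactly to the initial code state. Running $T$ rounds therefore gives error at most $T\delta$.

\textbf{Correlated noise}: Theorem~\ref{thm:codes} corrects worst-case errors. The upper bound thus also holds for local stochastic noise, in which any given set of $w$ qubits is hit with probability at most $p^w$.

\subsection{Limitations of the model and of the construction}

The $\Delta$ layers of a round are ideal. Our circuits use long chains of Bell measurements, and we do not claim that they tolerate faults inside a round. Fault-tolerant local memories are constructed in~\cite{PKP,GB} under a different requirement, in which the device need not return to an exact code state in bounded depth. In that setting, Gidney and Bergamaschi~\cite{GB} reach constant overhead even on a line.

The constants in Theorem~\ref{thm:codes} are very large, and $p_0$ is very small. The checks of our codes do not have bounded weight. Finally, the upper bound needs $D\ge2$, because Lemma~\ref{lem:draw} gives different levels different rows and columns. We have not determined $m^*$ on a line.

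\section{Discussions and conclusions}

Locality of checks and locality of circuits lead to different limits. In the plane, the first forces $kd^2=O(n)$. The second, at constant depth, forces only $k\sqrt d=O(m)$, and this is attained with distance linear in the size of the device.

What does this say about entanglement? For $t=1$, a state of our code can be prepared from a product state in constant depth. By the rank argument in Appendix~\ref{app:lower}, its entanglement across the boundary of any region is at most proportional to the size of that boundary. Linear distance is therefore compatible with an area law, in contrast with the volume law for quantum Tanner codes proved in~\cite{Chu}.

Can the same parameters be reached with checks of bounded weight, or with constants small enough to matter in practice? Both questions remain open. So does the one-dimensional case, where the wires of all levels must cross the same cuts.

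\appendices

\section{The lower bound from many independent cells}\label{app:lower}

We prove Theorem~\ref{thm:lower}. The idea is that a cell whose qubits are all replaced must end the round in a state of low rank. We record these constraints in projectors, and then show that their average cannot be large on a $2^k$-dimensional code.

\begin{IEEEproof}
Put $a=s^D$ and $q=p^a$.

\textit{Choosing the cells.} Partition $\mathbb Z^D$ into cubes of side $s$, called cells, with a uniformly random shift. Call a qubit \emph{exposed} if it is within $\ell_\infty$-distance $\lambda$ of a lattice point outside its cell. This has probability at most $2D\lambda/s$. Fix a shift with at most $2D\lambda m/s$ exposed qubits. Index the nonempty cells by $j$; there are at most $m$ of them. Let $e_j$ be the number of exposed qubits in cell $j$, and put $b_j=2\Delta e_j$. Then
\begin{equation}\label{eq:sumb}
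\sum_jb_j\le4D\lambda\Delta m/s .
\end{equation}

\textit{Trajectories.} Let $\ket\Psi$ be maximally entangled between the code and a reference. Its marginal $\rho$ on the data qubits satisfies $\rho\le2^{-k}I$. Run the module on $\ket\Psi$, sampling a Kraus operator at every step. For a replaced qubit, use the operators $\ket x\bra y/\sqrt2$ with $x,y\in\{0,1\}$. At the end, measure the controller and all non-data qubits in a fixed product basis. This gives a random pure state $\ket\phi$ of the data and the reference, with
\[
1-\delta\le\mathbb E\,|\langle\Psi|\phi\rangle|^2 .
\]

Call a cell \emph{wiped} if all its qubits are replaced in the last round. Cells are wiped independently, each with probability at least $q$. Just after the noise, a wiped cell $j$ has Schmidt rank 1 with the rest of the system.

In a Kraus operator of a local layer, any factor that crosses the boundary of cell $j$ acts inside the cell only on exposed qubits. The operator is therefore a sum of at most $4^{e_j}$ product operators across this boundary. After $\Delta$ layers, the Schmidt rank is at most $2^{b_j}$. The final measurements do not increase it. So the marginal of $\ket\phi$ on the data qubits of a wiped cell $j$ has rank at most $2^{b_j}$.

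Let $P_j$ be the projector onto the support of this marginal if cell $j$ is wiped, and the identity otherwise. Put $P=\bigotimes_jP_j$. Since $P\ket\phi=\ket\phi$, we have $|\langle\Psi|\phi\rangle|^2\le\tr(\rho P)$. With $\bar P=\mathbb E\,P\ge0$, this gives $1-\delta\le\tr(\rho\bar P)$.

\textit{A high moment.} Let $\nu=\lceil2a/q\rceil\le3a/q$. By Jensen's inequality in the eigenbasis of $\bar P$,
\begin{equation}\label{eq:jensen}
(1-\delta)^\nu\le\tr(\rho\bar P^\nu)\le2^{-k}\tr\bar P^\nu .
\end{equation}
Take $\nu$ independent trajectories, with projectors $P^{(1)},\dots,P^{(\nu)}$. Then
\[
\tr\bar P^\nu=\mathbb E\prod_j\tr\big(P_j^{(1)}\cdots P_j^{(\nu)}\big).
\]
If cell $j$ is wiped in at least one trajectory, the $j$-th product of projectors has norm at most 1 and rank at most $2^{b_j}$. Its trace then has modulus at most $2^{b_j}$. Otherwise its trace is at most $2^a$, and this case has probability at most $(1-q)^\nu\le e^{-2a}$.

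The projectors of different cells may be correlated. But these bounds depend only on which cells are wiped, and those events are independent across cells. Using $(2/e^2)^a\le2^{-a}\le1/(2a)$, we obtain
\[
\tr\bar P^\nu\le\prod_j\big(2^{b_j}+e^{-2a}2^a\big)\le2^{\sum_jb_j}\Big(1+\frac1{2a}\Big)^m\le2^{\sum_jb_j+m/a}.
\]
By~\eqref{eq:sumb} and $a\ge s$, the last exponent is at most $5D\lambda\Delta m/s$. Substituting into~\eqref{eq:jensen} and taking logarithms gives
\[
k\le\frac{5D\lambda\Delta m}s+\nu\log\frac1{1-\delta},
\]
which implies~\eqref{eq:lower}.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{BPT} S. Bravyi, D. Poulin, and B. Terhal, ``Tradeoffs for reliable quantum information storage in 2D systems,'' \emph{Phys. Rev. Lett.}, vol. 104, 050503, 2010.
\bibitem{BFS} N. Baspin, O. Fawzi, and A. Shayeghi, ``A lower bound on the overhead of quantum error correction in low dimensions,'' arXiv:2302.04317, 2023.
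\bibitem{DBT} N. Delfosse, M. E. Beverland, and M. A. Tremblay, ``Bounds on stabilizer measurement circuits and obstructions to local implementations of quantum LDPC codes,'' arXiv:2109.14599, 2021.
\bibitem{PK} P. Panteleev and G. Kalachev, ``Asymptotically good quantum and locally testable classical LDPC codes,'' in \emph{Proc. STOC}, 2022.
\bibitem{LZ22} A. Leverrier and G. Z\'emor, ``Quantum Tanner codes,'' in \emph{Proc. FOCS}, 2022.
\bibitem{Chu} C.-T. Chu, ``The intrinsic cost of quantum syndrome extraction,'' arXiv:2609.39705, 2026.
\bibitem{AB} D. Aharonov and M. Ben-Or, ``Fault-tolerant quantum computation with constant error,'' in \emph{Proc. STOC}, 1997.
\bibitem{GGB} M. Grassl, W. Geiselmann, and T. Beth, ``Quantum Reed--Solomon codes,'' in \emph{Proc. AAECC}, 1999.
\bibitem{IM} L. Ioffe and M. M\'ezard, ``Asymmetric quantum error-correcting codes,'' \emph{Phys. Rev. A}, vol. 75, 032345, 2007.
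\bibitem{BZ} E. L. Blokh and V. V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Inf. Transm.}, vol. 10, no. 3, 1974.
\bibitem{PET} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, and M. Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 6, 1996.
\bibitem{Forney} G. D. Forney, ``Generalized minimum distance decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, no. 2, 1966.
\bibitem{YK} H. Yamasaki and M. Koashi, ``Time-efficient constant-space-overhead fault-tolerant quantum computation,'' \emph{Nature Physics}, vol. 20, 2024.
\bibitem{Leiserson} C. E. Leiserson, ``Fat-trees: Universal networks for hardware-efficient supercomputing,'' \emph{IEEE Trans. Comput.}, vol. C-34, no. 10, 1985.
\bibitem{GC} D. Gottesman and I. L. Chuang, ``Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations,'' \emph{Nature}, vol. 402, 1999.
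\bibitem{Grover} P. Grover, ``Information friction and its implications on minimum energy required for communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 2, 2015; arXiv:1401.1059.
\bibitem{BK} C. G. Blake and F. R. Kschischang, ``Energy consumption of VLSI decoders,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 6, 2015.
\bibitem{Roth} R. M. Roth, \emph{Introduction to Coding Theory}. Cambridge University Press, 2006.
\bibitem{ABr} F. Annexstein and M. Baumslag, ``A unified approach to off-line permutation routing on parallel networks,'' in \emph{Proc. SPAA}, 1990.
\bibitem{LZ23} A. Leverrier and G. Z\'emor, ``Efficient decoding up to a constant fraction of the code length for asymptotically good quantum codes,'' in \emph{Proc. SODA}, 2023; arXiv:2206.07571.
\bibitem{Morgenstern} M. Morgenstern, ``Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$,'' \emph{J. Combin. Theory Ser. B}, vol. 62, no. 1, 1994.
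\bibitem{PKP} C. A. Pattison, A. Krishna, and J. Preskill, ``Hierarchical memories: Simulating quantum LDPC codes with local gates,'' arXiv:2303.04798, 2023.
\bibitem{GB} C. Gidney and T. Bergamaschi, ``A constant rate quantum computer on a line,'' arXiv:2502.16132, 2025.
\end{thebibliography}

\end{document}
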